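\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sch}{Sch}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}

\title{Failure of the sphere theorems\\ for Finsler Ricci curvature}
\author{Claude}
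\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the extremal cases of the bound $\Ric \ge n-1$ for reversible Finsler metrics,
with no condition on the $S$-curvature.
We show that the volume sphere theorem of Perelman fails:
manifolds with arbitrarily large Betti numbers carry smooth metrics with $\Ric \ge n-1$
which converge to the unit sphere both in volume and in the Gromov--Hausdorff sense.
The same construction gives non-contractible manifolds with $\Ric \ge 0$
and asymptotic volume ratio one.
We also show that Cheng's maximal diameter theorem fails in every finite class of differentiability:
for $n \ge 9$, there are non-Riemannian metrics of class $C^{n-5}$ on the $n$-sphere,
smooth off two points, with $\Ric \ge n-1$ and diameter $\pi$.
\end{abstract}

\tableofcontents

\section{Introduction}

A complete $n$-dimensional Riemannian manifold with $\Ric \ge n-1$ has diameter and volume
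at most those of the unit sphere $\Sph^n$, and the extremal cases are well understood.
If the diameter is $\pi$, then the manifold is isometric to $\Sph^n$ by Cheng's
\emph{maximal diameter theorem} \cite{Ch}.
If the volume is close to $\vol(\Sph^n)$, then the manifold is homeomorphic to $\Sph^n$ by Perelman's
\emph{volume sphere theorem} \cite{Pe1}.
It is in fact diffeomorphic and Gromov--Hausdorff close to $\Sph^n$ (\cite{Co1}, \cite{CC}),
and Gromov--Hausdorff closeness alone already determines the diffeomorphism type (\cite{CC}).
In the noncompact case, a complete manifold with $\Ric \ge 0$ is isometric to $\R^n$
as soon as its asymptotic volume ratio is one, or $\R^n$ is one of its tangent cones at infinity (\cite{Co2}).

The Ricci curvature of a Finsler manifold is defined by the metric alone,
and the Bonnet--Myers diameter bound holds under $\Ric \ge n-1$ without any further hypothesis
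(\cite[Theorem~7.7.1]{BCS}).
Comparison theorems for volumes, on the other hand, are usually derived after fixing a measure and bounding
its $S$-curvature (\cite{Sh1}), or the weighted Ricci curvature $\Ric_N$ built from it (\cite{Oh}).
The Finsler versions of Cheng's theorem also assume that the $S$-curvature vanishes (\cite{KY}, \cite{YH}).
To the best of our knowledge, it has remained open whether the theorems above
hold for reversible Finsler metrics under the Ricci curvature bound alone.

In this article, we answer this question negatively for the theorems on volume,
and negatively in every finite class of differentiability for the theorem on diameter.
Our first main theorem provides smooth reversible metrics with $\Ric \ge n-1$
on any closed manifold admitting a core metric,
for instance on the connected sums of any number of copies of $\mathbb{CP}^2$ or of $S^3 \times S^{n-3}$ ($n \ge 6$).
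These metrics converge to $\Sph^n$ in the Gromov--Hausdorff sense,
their Busemann--Hausdorff and Holmes--Thompson volumes converge to $\vol(\Sph^n)$,
and their uniformity constants stay bounded (Theorem~\ref{th:vol}).
After removing a point, the same manifolds carry complete metrics with $\Ric \ge 0$
which are asymptotic to $\R^n$ (Theorem~\ref{th:open}).
The mechanism is simple.
Nonnegative Ricci curvature prevents a thin Riemannian cone from opening up again.
A Finsler cone, however, may have an angle depending on the angular momentum of the geodesic,
so that it stays thin along the meridians and looks Euclidean in the remaining directions.

Our second main theorem gives, for each $n \ge 9$, non-Riemannian reversible metrics on $S^n$
with $\Ric \ge n-1$ and diameter exactly $\pi$ (Theorem~\ref{th:diam}).
They are smooth off the two poles and of class $C^{n-5}$ everywhere;
in particular their curvature is continuous.
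It follows that smooth metrics with $\Ric \ge n-1$ and diameter tending to $\pi$
can converge in $C^{n-5}$ to a non-Riemannian limit (Corollary~\ref{cr:diam}).
We do not decide whether Cheng's theorem holds for metrics which are $C^{\infty}$ also at the poles.

Let us compare these results with earlier ones.
Kim and Yim \cite{KY} proved Cheng's theorem for reversible metrics whose $S$-curvature
with respect to the Busemann--Hausdorff measure vanishes.
Yin and He \cite{YH} removed the reversibility, and then the extremal metrics have flag curvature one
but need not be Riemannian.
The metrics in Theorem~\ref{th:diam} are reversible and satisfy $\Ric>n-1$ in almost every direction.
In Riemannian geometry, Anderson \cite{An} found non-spheres with $\Ric \ge n-1$ and diameter close to $\pi$,
and Perelman \cite{Pe2} found noncollapsed examples with large Betti numbers.
Their volumes are necessarily bounded away from $\vol(\Sph^n)$.
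We use Perelman's cores and gluing technique, as developed by Burdick \cite{Bu1}, \cite{Bu2},
for the Riemannian part of our construction.
The description of curvature by Schwarzian derivatives is classical (see \cite{AZ} for a general theory).

The article proceeds as follows.
Section~\ref{sc:pre} collects the facts that we quote.
In Section~\ref{sc:rot} we compute the Ricci curvature of rotationally symmetric Finsler metrics
and construct the cones described above.
Section~\ref{sc:vol} deals with almost maximal volume, and Section~\ref{sc:diam} with maximal diameter.

\section{Preliminaries}\label{sc:pre}

We assume $n \ge 3$ throughout, and denote by $g_S$ the metric of the unit sphere $\Sph^{n-1}$.

\subsection{Finsler metrics and Ricci curvature}

We refer to \cite{BCS}, \cite{Sh2} for the material in this subsection.
A \emph{reversible Finsler metric} on an $n$-manifold $M$ is a function $F:TM \to [0,\infty)$
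which is a norm on each tangent space, is smooth on $TM \setminus 0$,
and is such that the fiberwise Hessian $g_v$ of $F^2/2$ is positive-definite at every $v \neq 0$.
We say that $F$ is of class $C^l$ if it is only required to be $C^l$ on $TM \setminus 0$.
The \emph{uniformity constant} of $F$ is the supremum of $g_u(w,w)/g_v(w,w)$
over nonzero vectors $u,v,w$ at a common point.

We shall prescribe metrics through the dual norm $F^*$, or the Hamiltonian $E=(F^*)^2/2$ on $T^*M$.
The set $\{F^* \le 1\} \subset T^*_zM$ is called the \emph{co-ball} at $z$.
The Busemann--Hausdorff and Holmes--Thompson measures are defined by normalizing the volumes
of the unit balls and of the co-balls, respectively.
Both are monotone in $F$, are homogeneous of degree $n$ in $F$, and agree with the Riemannian volume when $F$ is Riemannian.

Along a unit speed geodesic $\gamma$, variations through geodesics satisfy the Jacobi equation
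$D_t^2Y+R_{\dot\gamma}Y=0$.
Here $D_t$ is compatible with $g_{\dot\gamma}$, and $R_{\dot\gamma}$ is $g_{\dot\gamma}$-symmetric and annihilates $\dot\gamma$.
The \emph{Ricci curvature} in the direction $\dot\gamma$ is the trace of $R_{\dot\gamma}$.
Via the Legendre transform we regard $\Ric$ as a $0$-homogeneous function on $T^*M \setminus 0$.
The coordinate formula for $R$ shows the following.

\begin{remark}\label{rm:jet}
In local coordinates, $\Ric(\xi)$ is a universal smooth function of $\xi$ and of the $4$-jet of $E$ at $\xi$,
defined wherever the fiberwise Hessian of $E$ is positive-definite.
In particular, $\Ric$ is defined and continuous for metrics of class $C^4$.
\end{remark}

\subsection{Core metrics}

\begin{definition}[Core metrics]
A closed connected $n$-manifold $N$ \emph{admits a core metric} if the complement $N_0$
of the interior of an embedded disc has a Riemannian metric with $\Ric>0$ whose boundary is strictly convex
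and, identified with $S^{n-1}$ by the embedding, carries the metric $g_S$.
\end{definition}

\begin{theorem}[{\cite{Pe2}, \cite{Bu1}, \cite{Bu2}; see \cite[Theorem~1.5]{Re}}]\label{th:core}
The manifolds $S^n$, $\mathbb{CP}^m$ and $S^l \times S^m$ with $l,m \ge 3$ admit core metrics.
If $n \ge 4$ and two $n$-manifolds admit core metrics, then so does their connected sum.
\end{theorem}

\begin{theorem}[{\cite[Section~4]{Pe2}; see \cite[Theorem~3.1]{Re}}]\label{th:glue}
Glue two compact Riemannian manifolds with $\Ric>0$ along an isometry between boundary components,
and suppose that the sum of the two second fundamental forms is positive-definite.
Then the resulting manifold has a smooth metric with $\Ric>0$
which agrees with the given ones outside an arbitrarily small neighborhood of the seam.
\end{theorem}

\section{Rotationally symmetric metrics}\label{sc:rot}

\subsection{Ricci curvature and Schwarzian derivatives}

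For a positive function $w$ of a variable $s$, and a function $u$ with $u_s>0$, we set
\[ \cS(w):=\frac{w_{ss}}{2w}-\frac{3w_s^2}{4w^2}=-\frac{(w^{-1/2})_{ss}}{w^{-1/2}}, \qquad \Sch(u;s):=\cS(u_s). \]
Thus $\Sch(u;s)$ is one half of the Schwarzian derivative.
If $u$ is the quotient of two independent solutions to $y_{ss}+Ky=0$, then $K=\Sch(u;s)$.
We will use the identities
\begin{equation}\label{eq:sch}
\begin{gathered}
\Sch(u;t)=\frac{\Sch(u;s)-\Sch(t;s)}{t_s^2}, \qquad \Sch(\tan u;s)=\Sch(u;s)+u_s^2, \\
\cS(vw)=\cS(v)+\cS(w)-\frac{v_sw_s}{2vw}.
\end{gathered}
\end{equation}

Let $F$ be a reversible $O(n)$-invariant Finsler metric on $J \times S^{n-1}$,
where $J$ is an interval with coordinate $r$.
We write a covector as $p\,dr+\eta$ with $\eta \in T^*S^{n-1}$, and put $L:=|\eta|_{g_S}$.
Then $E$ depends only on $r$, $|p|$ and $L$.
In the region $p>0$, $L>0$, the level set $\{F^*=1\}$ is a graph $p=P(r,L)$ with $P_{LL}<0$.
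By reversibility and continuity, it suffices to estimate $\Ric$ in this region.

By Hamilton's equations, $L$ is constant along a unit speed geodesic,
and the projection of the geodesic to $S^{n-1}$ runs along a great circle.
Taking $r$ as the parameter, the angle $\theta$ on this circle and the arclength $t$
are given by the first two of the equations
\begin{equation}\label{eq:HJ}
\theta_r=-P_L, \qquad t_r=P-LP_L, \qquad \phi_r=-P_{LL}.
\end{equation}
The third one defines an auxiliary function $\phi$, up to an additive constant.

\begin{lemma}\label{lm:Ric}
Along such a geodesic $\gamma$, we have
\[ \Ric(\dot\gamma)=\Sch(\phi;t)+(n-2)\Sch(\tan\theta;t). \]
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_n$ be the standard basis of $\R^n \supset S^{n-1}$,
and assume that the great circle lies in the plane of $e_1,e_2$.
For $i \ge 3$, the reflection in $e_i^{\perp}$ is an isometry fixing $\gamma$ pointwise,
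and its $(-1)$-eigenspace along $\gamma$ is $\R e_i$.
Hence these $n-2$ line fields are parallel, $R_{\dot\gamma}$-invariant,
and $g_{\dot\gamma}$-orthogonal to each other and to the plane spanned by $\del_r,\del_{\theta}$.
The normal line to $\dot\gamma$ in that plane is then also parallel and invariant.
On each of these $n-1$ lines the Jacobi equation reads $y_{tt}+Ky=0$, and $\Ric$ is the sum of the coefficients $K$.

The rotations in the planes of $e_1,e_i$ and of $e_2,e_i$ give the Jacobi fields
$\cos\theta\, e_i$ and $\sin\theta\, e_i$, so that $K=\Sch(\tan\theta;t)$ on $\R e_i$.
Next, vary $\theta_0$ and $L$ in the family of geodesics $\theta=\theta_0-\int P_L(r,L)\,dr$.
This gives Jacobi fields equal to $\del_{\theta}$ and $\phi\,\del_{\theta}$ modulo $\dot\gamma$.
Their normal components are Jacobi fields with quotient $\phi$, so that $K=\Sch(\phi;t)$ on the last line.
\end{proof}

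We record some formulas for the model metrics $g_{\kappa}:=dr^2+f^2g_S$, $\kappa \in \{0,1\}$,
where $f=r$ on $J=(0,\infty)$ for $\kappa=0$, and $f=\sin r$ on $J=(0,\pi)$ for $\kappa=1$.
Consider a geodesic of $g_{\kappa}$ with angular momentum $\ell \in (0,f)$, arclength $s$ and angle $\alpha$, and put
\[ c:=\frac{df}{dr}, \qquad x:=\frac{\ell^2}{f^2}, \qquad P_0:=\sqrt{1-x}, \qquad \omega:=fP_0. \]
From now on a prime on these quantities means $d/ds=P_0\,\del_r$, with $\ell$ fixed.
Direct differentiation gives
\begin{equation}\label{eq:model}
\begin{gathered}
\omega'=c, \qquad c'=-\kappa\omega, \qquad (f^2)'=2c\omega, \qquad \alpha'=\frac{\ell}{f^2}, \\
x'=-2c\omega\frac{x}{f^2}, \qquad x''=\frac{x}{f^2}\big\{ 6-8x+\kappa f^2(6x-4) \big\}, \\
\cS(\omega^{-2})=\kappa, \qquad \cS(\alpha')=\kappa-\frac{x}{f^2}.
\end{gathered}
\end{equation}
Since $x$, $\kappa f^2$ and $c^2$ lie in $[0,1]$, it follows that
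\begin{equation}\label{eq:xbd}
|x''| \le \frac{6x}{f^2}, \qquad (x')^2 \le \frac{4x}{f^2}, \qquad \Big| \frac{cx'}{\omega} \Big| \le \frac{2x}{f^2}.
\end{equation}

\subsection{Cones with a variable angle}

Let $\Psi:[0,\infty) \to [0,\infty)$ be a smooth function which is linear near $0$ and satisfies $\Psi_L>0$. Put
\[ a:=-\frac{\Psi\Psi_{LL}}{\Psi_L^2}, \qquad b:=1-\frac{L\Psi_L}{\Psi}. \]
If $a<1$, then $\Psi(|\eta|)^2$ is a smooth function of $\eta$ with positive-definite Hessian.
Hence the co-balls
\begin{equation}\label{eq:coball}
\Big\{ p^2+\frac{\Psi(L)^2}{f(r)^2} \le 1 \Big\}
\end{equation}
define a smooth reversible Finsler metric $F_{\Psi}$ on $J \times S^{n-1}$.
For $\Psi=\lambda L$, it is the Riemannian metric $dr^2+\lambda^{-2}f^2g_S$.
In general $F_{\Psi}^*(dr)=F_{\Psi}(\del_r)=1$.

\begin{proposition}\label{pr:Psi}
With $\ell=\Psi(L)$ in \eqref{eq:model} and $v:=1-a+ax$, the metric $F_{\Psi}$ satisfies
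\begin{equation}\label{eq:RicPsi}
\begin{split}
(1-bx)^2\Ric &=(n-1)\kappa+(n-2)(\Psi_L^2-1)\frac{x}{f^2} \\
&\quad +\cS(v)+\frac{cv'}{\omega v}-(n-1)\cS(1-bx).
\end{split}
\end{equation}
In particular, $\Ric \ge (n-1)\kappa$ holds provided that, for all $L>0$,
\begin{equation}\label{eq:slow}
\max\{|a|,|b|\} \le \min\Big\{ \frac{1}{10},\frac{\Psi_L^2-1}{21} \Big\}.
\end{equation}
\end{proposition}

\begin{proof}
Here $P=\sqrt{1-\Psi^2/f^2}=P_0$, and \eqref{eq:HJ} becomes
\[ \theta'=\Psi_L\alpha', \qquad t'=1-bx, \qquad \phi'=\Psi_L^2\,v\,\omega^{-2}. \]
Note that $a$, $b$ and $\Psi_L$ are constant along a geodesic.
By \eqref{eq:sch} and \eqref{eq:model},
\[ \Sch(\tan\theta;s)=\kappa+(\Psi_L^2-1)\frac{x}{f^2}, \qquad
 \Sch(\phi;s)=\kappa+\cS(v)+\frac{cv'}{\omega v}. \]
Changing the variable from $s$ to $t$ in Lemma~\ref{lm:Ric}, we obtain \eqref{eq:RicPsi}.

Suppose that $\tau:=\max\{|a|,|b|\} \le 1/10$.
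Then $v$ and $1-bx$ are at least $9/10$.
By \eqref{eq:xbd}, both $|\cS(v)|$ and $|\cS(1-bx)|$ are at most $4\tau x/f^2$,
and $|cv'/(\omega v)| \le 3\tau x/f^2$.
Moreover, $\kappa(1-bx)^2 \le \kappa+3\tau x/f^2$.
Therefore
\[ (1-bx)^2\big\{ \Ric-(n-1)\kappa \big\} \ge \big\{ (n-2)(\Psi_L^2-1)-7n\tau \big\}\frac{x}{f^2}. \]
This is nonnegative under \eqref{eq:slow}, because $n \le 3(n-2)$.
\end{proof}

\begin{lemma}\label{lm:Psi}
For each $\lambda>1$, there is a function $\Psi$ satisfying \eqref{eq:slow} such that
$\Psi(L)=\lambda L$ on $[0,1]$, $1 \le \Psi_L \le \lambda$ everywhere, and $\Psi(L)/L \to 1$ as $L \to \infty$.
\end{lemma}

\begin{proof}
Fix a smooth nondecreasing function $\chi$ with $\chi(u)=0$ for $u \le 0$ and $\chi(u)=u-1$ for $u \ge 2$.
For $T \ge 1$, put
\[ \Psi(L):=L\mu(\log L), \qquad \mu(u):=1+(\lambda-1)e^{-\chi(u/T)}. \]
Then $\mu_u \le 0$ and $|\mu_u|+|\mu_{uu}| \le C(\mu-1)/T$ for a constant $C$ depending only on $\chi$. We have
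\[ \Psi_L=\mu+\mu_u, \qquad b=-\frac{\mu_u}{\mu}, \qquad a=-\frac{\mu(\mu_u+\mu_{uu})}{\Psi_L^2}. \]
For large $T$, this gives $1+(\mu-1)/2 \le \Psi_L \le \lambda$, and hence $\Psi_L^2-1 \ge \mu-1$.
It also gives $|a|,|b| \le C\lambda(\mu-1)/T$.
Thus \eqref{eq:slow} holds when $T$ is large enough.
\end{proof}

\section{Almost maximal volume}\label{sc:vol}

Near its tip, the metric $F_{\Psi}$ is a thin Riemannian cone.
We first show that the tip can be replaced by a small core.

\begin{lemma}\label{lm:cap}
Suppose that $N$ admits a core metric, and let $\kappa \in \{0,1\}$.
Then there is $\lambda_N>1$ with the following property.
For any $\lambda \ge \lambda_N$ and $\delta>0$, there is a Riemannian metric on $N_0$ with $\Ric \ge (n-1)\kappa$,
with $\Ric>0$ somewhere, and with diameter and volume less than $\delta$,
which near the boundary takes the form $dr^2+\lambda^{-2}f^2g_S$, $r \le \rho$, for some $\rho \in (0,\delta)$.
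\end{lemma}

\begin{proof}
Take $\sigma \in (0,1)$ smaller than all principal curvatures of $\del N_0$, and put $\lambda_N:=3/\sigma$.
Choose a function $h$ on $[0,1]$ with $h(0)=1$, $h_r(0)=\sigma$, $h_r \ge \sigma/2$ and $h_{rr}<0$.
Recall that the Ricci curvatures of $dr^2+h^2g_S$ are
\begin{equation}\label{eq:warp}
-(n-1)\frac{h_{rr}}{h}, \qquad -\frac{h_{rr}}{h}+(n-2)\frac{1-h_r^2}{h^2}.
\end{equation}
They are positive here.
By Theorem~\ref{th:glue}, we can attach this collar to $N_0$ keeping $\Ric>0$, without changing it on $\{r \ge 1/4\}$.
Scale all lengths by a small $\ve>0$, so that $\Ric \ge n-1$.

Let $r_1=O(\ve)$ be the small solution to $f(r_1)=\lambda\ve h(1/2)$, and shift the coordinate
so that the middle of the collar is at $r=r_1$.
The warping function of the collar is now $h_1(r)=\ve h(1/2+(r-r_1)/\ve)$.
It meets $h_2:=f/\lambda$ at $r_1$, where $(h_1)_r \ge \sigma/2>(h_2)_r$.
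For small $\ve$, both functions satisfy
\begin{equation}\label{eq:hineq}
h_{rr}+\kappa h \le 0, \qquad h_r^2+\kappa h^2 \le 1
\end{equation}
near $r_1$. We pass from $h_1$ to $h_2$ by means of
\[ \tilde h:=\frac{h_1+h_2-\beta(h_1-h_2)}{2}, \]
where $\beta$ is smooth and convex, and $\beta(u)=|u|$ outside a sufficiently small neighborhood of $0$.
There are functions $m_1,m_2 \ge 0$ with $m_1+m_2=1$ such that
\[ \tilde h_r=\sum_i m_i(h_i)_r, \qquad \tilde h_{rr} \le \sum_i m_i(h_i)_{rr}, \qquad 0<\tilde h \le \sum_i m_ih_i. \]
Hence $\tilde h$ also satisfies \eqref{eq:hineq}, and then \eqref{eq:warp} gives $\Ric \ge (n-1)\kappa$.
We continue with $h_2$ up to $\rho:=2r_1$.
The diameter and the volume are $O(\ve)$ and $O(\ve^n)$, respectively.
\end{proof}

\begin{theorem}[Failure of the volume sphere theorem]\label{th:vol}
Let $N$ be a closed $n$-manifold admitting a core metric.
Then there are smooth reversible Finsler metrics $F_{\delta}$ on $N$, defined for small $\delta>0$, with the following properties$:$
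\begin{enumerate}[{\rm (i)}]
\item $F_{\delta}$ satisfies $\Ric \ge n-1$.
\item The Busemann--Hausdorff and Holmes--Thompson volumes of $(N,F_{\delta})$ converge to $\vol(\Sph^n)$ as $\delta \to 0$.
\item $(N,F_{\delta})$ converges to $\Sph^n$ in the Gromov--Hausdorff sense as $\delta \to 0$.
\item The uniformity constant of $F_{\delta}$ is bounded independently of $\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\kappa=1$.
Fix $\lambda \ge \max\{\lambda_N,\lambda_{S^n}\}$, take $\Psi$ as in Lemma~\ref{lm:Psi},
and put $\Psi_{\delta}(L):=\delta\Psi(L/\delta)$.
Where $f \le \lambda\delta$, the co-ball \eqref{eq:coball} of $\Psi_{\delta}$ is contained in $\{L \le \delta\}$.
Hence $F_{\Psi_{\delta}}$ coincides there with $dr^2+\lambda^{-2}f^2g_S$.
Using Lemma~\ref{lm:cap}, we replace the end $r \to 0$ by a copy of $N_0$ and the end $r \to \pi$ by a disc.
We call these two pieces the caps.
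This defines a smooth reversible metric $F_{\delta}$ on $N$.

(i) The condition \eqref{eq:slow} is invariant under the passage from $\Psi$ to $\Psi_{\delta}$.
Thus the assertion follows from Proposition~\ref{pr:Psi} and Lemma~\ref{lm:cap}.

(ii) Given $\ve>0$, there is a constant $C_{\ve}$ such that $L \le \Psi_{\delta}(L) \le (1+\ve)L+C_{\ve}\delta$.
Comparing the co-balls, and enlarging $C_{\ve}$, we find that
\begin{equation}\label{eq:comp}
F_{\Psi_{\delta}} \le |\cdot|_{g_{\kappa}}\ \text{everywhere}, \qquad
F_{\Psi_{\delta}} \ge \frac{|\cdot|_{g_{\kappa}}}{1+2\ve}\ \text{on}\ \{f \ge C_{\ve}\delta\}.
\end{equation}
Since each cap has volume less than $\delta$, both volumes converge to $\vol(\Sph^n)$.

(iii) Let $z,z'$ be points outside the caps, and denote by $d_0$ the distance of $\Sph^n$.
Take a minimal round geodesic between them, and replace its parts over the removed polar discs by paths in the caps.
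By \eqref{eq:comp}, this shows $d_{F_{\delta}}(z,z') \le d_0(z,z')+2\delta$.

For the converse, fix a small $\rho_0>0$.
A curve from $z$ to $z'$ in $\{\rho_0 \le r \le \pi-\rho_0\}$ has length at least $(1-o(1))d_0(z,z')$ by \eqref{eq:comp}.
The function $r$, extended by constants to the caps, is $1$-Lipschitz.
Therefore a curve meeting $\{r<\rho_0\}$ has length at least
\[ r(z)+r(z')-2\rho_0 \ge d_0(z,z')-2\rho_0, \]
and the same lower bound holds for a curve meeting $\{r>\pi-\rho_0\}$.
As $\rho_0$ is arbitrary and the caps have diameter less than $\delta$, the assertion follows.

(iv) The caps are Riemannian.
Elsewhere, in a $g_1$-orthonormal frame, the co-ball is $\{p^2+G(\zeta) \le 1\}$ with $G(\zeta)=\Psi_{\delta}(f|\zeta|)^2/f^2$.
The Hessian of $G$ has the eigenvalues $2\Psi_L^2(1-a)$ and $2\Psi\Psi_L/L$, evaluated at $L=f|\zeta|/\delta$.
They lie in $[1,3\lambda^2]$.
Thus the co-ball lies between the balls of radii $1/\lambda$ and $1$, and the principal curvatures of its boundary
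lie between positive constants depending only on $\lambda$.
The same is then true of the eigenvalues of the fiberwise Hessian of $E$, which proves (iv).
\end{proof}

Theorem~\ref{th:core} now yields the following.

\begin{corollary}
Let $n=4$ or $n \ge 6$.
For any $\ve>0$, there are closed reversible Finsler $n$-manifolds with $\Ric \ge n-1$ and arbitrarily large total Betti number,
whose volumes differ from $\vol(\Sph^n)$ by less than $\ve$ and whose Gromov--Hausdorff distances to $\Sph^n$ are less than $\ve$.
\end{corollary}

In the noncompact case, the Euclidean value of the volume ratio is actually attained.

\begin{theorem}[Euclidean volume growth]\label{th:open}
Let $N$ be a closed $n$-manifold admitting a core metric.
Then the complement of a point in $N$ carries a complete smooth reversible Finsler metric with $\Ric \ge 0$ and $\Ric \not\equiv 0$,
whose unique tangent cone at infinity is the Euclidean space $\R^n$.
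Moreover, for both volumes and any base point $o$,
\[ \lim_{R \to \infty}\frac{\vol B(o,R)}{\vol B_{\R^n}(0,R)}=1. \]
\end{theorem}

\begin{proof}
Let $\kappa=0$ and $\lambda=\lambda_N$, take $\Psi$ as in Lemma~\ref{lm:Psi},
and replace the tip of $F_{\Psi}$ by $N_0$ using Lemma~\ref{lm:cap}.
Proposition~\ref{pr:Psi} gives $\Ric \ge 0$.
Since $F_{\Psi}^*(dr)=F_{\Psi}(\del_r)=1$, the distance from $o$ is $r+O(1)$, and the metric is complete.
By \eqref{eq:comp} with $\delta=1$, the ratio of $F_{\Psi}$ to the Euclidean norm tends to $1$ uniformly as $r \to \infty$.
This gives the volume ratio.
Scaling lengths by $\delta$ turns $F_{\Psi}$ into $F_{\Psi_{\delta}}$,
so that the proof of Theorem~\ref{th:vol}(iii) identifies the tangent cone.
\end{proof}

For example, $\mathbb{CP}^2$ with a point removed is not contractible,
while $N=S^n$ gives a non-flat metric on $\R^n$ for every $n \ge 3$.

\section{Maximal diameter}\label{sc:diam}

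We now perturb the round sphere without changing it along the meridians.
In this section $\kappa=1$, and we use \eqref{eq:model} with $\ell=L$.
We regard $f$ and $x$ also as functions on $T^*S^n \setminus 0$ away from the poles,
$x$ being the squared sine of the round angle between a covector and $dr$.

\subsection{The linearized Ricci curvature}

Let $E_0=|\xi|^2/2$ be the round Hamiltonian, and consider
\begin{equation}\label{eq:Eve}
E_{\ve}:=E_0+\ve|\xi|^2q,
\end{equation}
where $q$ is a smooth function of $r$ and $x$.
Denote by $\cR(q)$ the derivative of the Ricci curvature of $E_{\ve}$ at $\ve=0$.
It is linear in $q$ by Remark~\ref{rm:jet}.
Because $\Ric$ is constant for $\ve=0$, we may compute this derivative at fixed $(r,L)$ in the region $0<L<f(r)$,
with $x=L^2/f^2$.
On functions of $(r,L)$, we define
\[ \cD Z:=Z'''+4Z', \qquad
 \cL I:=\omega^2I_{LL}+\Big\{ (n-2)\frac{\omega^2}{L}-L \Big\} I_L+(n-1)I. \]

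\begin{lemma}\label{lm:lin}
If $q=I'$, then $\cR(q)=\frac{1}{2}\cD\cL I$.
\end{lemma}

\begin{proof}
The level set $\{E_{\ve}=1/2\}$ is the graph of
\[ P=P_0-\ve\frac{q}{P_0}+O(\ve^2)=P_0-\ve I_r+O(\ve^2). \]
By \eqref{eq:HJ}, the first variations of $\theta$, $\phi$ and $t$ are $I_L$, $I_{LL}$ and $T:=LI_L-I$, respectively.
Suppose that $\Sch(u_0;s)=1$ and $u=u_0(s+\ve W)+O(\ve^2)$.
Then \eqref{eq:sch} gives
\[ \Sch(u;s+\ve T)=1+\frac{\ve}{2}\cD(W-T)+O(\ve^2). \]
For $u=\tan\theta$ we have $W=I_L/\alpha'=f^2I_L/L$, so that $W-T=I+\omega^2I_L/L$.
For $u=\phi$ we have $u_0'=\omega^{-2}$ and $W=\omega^2I_{LL}$, so that $W-T=I-LI_L+\omega^2I_{LL}$.
It remains to apply Lemma~\ref{lm:Ric}.
\end{proof}

The next perturbation is the only place where the dimension matters.

\begin{lemma}\label{lm:q0}
For an integer $k \ge 1$, the function $q_0:=L^{2k+2}/f^2=f^{2k}x^{k+1}$ satisfies
\[ \cR(q_0)=\frac{L^{2k+2}}{f^4}R_0, \qquad R_0:=2(n-2k-2)+2k(n+2k)(4x-1-3L^2). \]
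\end{lemma}

\begin{proof}
To first order in $\ve$, the function $P$ agrees with that of $F_{\Psi}$ for $\Psi=L+\ve L^{2k+1}$.
Modulo $O(\ve^2)$, we have
\[ \Psi_L^2-1=2(2k+1)\ve L^{2k}, \qquad b=-2k\ve L^{2k}, \qquad a=-2k(2k+1)\ve L^{2k}. \]
Again modulo $O(\ve^2)$, \eqref{eq:RicPsi} and \eqref{eq:model} give
\begin{align*}
\Ric-(n-1)
&=(n-2)(\Psi_L^2-1)\frac{x}{f^2}+a\Big( \frac{x''}{2}+\frac{cx'}{\omega} \Big)+(n-1)b\Big( \frac{x''}{2}+2x \Big) \\
&=\frac{x}{f^2}\big\{ (n-2)(\Psi_L^2-1)+a(1+3L^2-4x)+(n-1)b(3+3L^2-4x) \big\}.
\end{align*}
Substituting the values above completes the proof.
\end{proof}

\subsection{Counterexamples to Cheng's theorem}

\begin{theorem}[Failure of the maximal diameter theorem]\label{th:diam}
Let $k \ge 3$ and $n \ge 2k+3$.
Then there are reversible $O(n)$-invariant Finsler metrics of class $C^{2k-1}$ on $S^n$, smooth off the two poles
and arbitrarily $C^{2k-1}$-close to the round metric, such that
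\[ \Ric \ge n-1, \qquad \diam=\pi. \]
Off the poles, $\Ric>n-1$ holds in every direction not tangent to a meridian.
These metrics are not Riemannian on any open set.
In particular, such metrics exist in the class $C^{n-5}$ for every $n \ge 9$.
\end{theorem}

\begin{proof}
Let $\cQ$ be the space of functions $f^{2k}x^{k+1}A(f^2,x)$ with $A$ a polynomial, and put
\[ w:=f^{2k-2}x^{k+1}, \]
which equals $L^{2k+2}/f^4$ on round unit covectors.
The function $R_0$ of Lemma~\ref{lm:q0} need not be positive, but it can be corrected.
The following claim is proved in Subsection~\ref{ssc:claim}.

\begin{claim}\label{cl:pos}
There is $q \in \cQ$ such that $\cR(q) \ge w/2$.
\end{claim}

Define $E_{\ve}$ by \eqref{eq:Eve} with this $q$.
In normal coordinates $z$ at a pole, $|\xi|^2q$ is $|z|^{2k}$ times a smooth function of $(|z|,z/|z|,\xi)$.
Its derivatives of order $i$ in $z$, and of any order in $\xi$, are thus $O(|z|^{2k-i})$ on unit covectors.
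Hence $E_{\ve}$ and all its fiber derivatives are of class $C^{2k-1}$ on $T^*S^n \setminus 0$.
For small $\ve>0$, the Legendre transform gives a reversible Finsler metric $F$ of class $C^{2k-1}$, smooth off the poles.

We next bound the nonlinear terms of the Ricci curvature uniformly up to the poles.
Fix a point $z_0$ other than the poles, and put $f_0:=f(z_0)$.
Scale all lengths by $f_0^{-1}$, and use normal coordinates of the scaled round metric at $z_0$.
The scaled sphere has radius at least $1$, and $z_0$ is at distance at least $1$ from the poles.
Therefore the scaled round metric, the function $f/f_0$ and the unit radial vector field
have derivatives at $z_0$ bounded independently of $z_0$.
The function $x$ is the squared length of the component of $\xi/|\xi|$ orthogonal to $dr$.
Hence the derivatives of $x^{k+1}$ of order at most $4$ are $O(x^{k-1})$.
It follows that the $4$-jet of the scaled perturbation, at a unit covector over $z_0$, is $O(\ve f_0^{2k}x^{k-1})$.
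The Ricci curvature of the scaled metric is $f_0^2\Ric$.
By Remark~\ref{rm:jet} and Taylor's theorem, we conclude that
\[ |\Ric-(n-1)-\ve\cR(q)| \le C\ve^2f^{4k-2}x^{2k-2} \le C\ve^2w \]
with $C$ independent of the point and the covector.
The last inequality uses $k \ge 3$.
Together with Claim~\ref{cl:pos}, this gives, for small $\ve$,
\begin{equation}\label{eq:final}
\Ric \ge n-1+\frac{\ve}{4}w.
\end{equation}
At the poles, $\Ric \ge n-1$ follows by continuity.

At $\pm dr$, the Hamiltonians $E_{\ve}$ and $E_0$ agree together with their first and second fiber derivatives.
Thus $F^*(dr)=F(\del_r)=1$.
Consequently $r$ is $1$-Lipschitz, and the poles are at distance $\pi$.
Any two points $z,z'$ are joined along meridians through one of the poles, by a curve of length
\[ \min\{ r(z)+r(z'),\,2\pi-r(z)-r(z') \} \le \pi. \]
Hence the diameter is $\pi$.

Finally, suppose that $F$ is Riemannian on an open set.
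Then $E_{\ve}$ and $E_0$ are quadratic forms there with the same Hessian at $dr$, so that they coincide.
This contradicts \eqref{eq:final}.
For the last assertion of the theorem, take $k=\lfloor (n-3)/2 \rfloor$.
\end{proof}

\begin{corollary}\label{cr:diam}
For each $n \ge 9$, there are smooth reversible Finsler metrics $F_i$ on $S^n$ with $\Ric \ge n-1$ and $\diam \to \pi$,
which converge in $C^{n-5}$ to a non-Riemannian metric.
\end{corollary}

\begin{proof}
In the proof above, multiply $q$ by $\chi(if)$, where $\chi$ is a smooth function
vanishing on $[0,1]$ and equal to $1$ on $[2,\infty)$.
The resulting Hamiltonians are smooth.
As $i \to \infty$, they converge to $E_{\ve}$ in $C^{2k-1}$ together with their fiber derivatives.
By Remark~\ref{rm:jet}, the corresponding metrics satisfy $\Ric \ge n-1-o(1)$, and their diameter is still $\pi$.
Rescale them by factors tending to $1$.
\end{proof}

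\begin{remark}
The construction requires $n>2k+2$, so that in a fixed dimension it gives only finite regularity at the poles.
It does not provide a $C^{\infty}$-metric with $\Ric \ge n-1$ and diameter exactly $\pi$ other than the round one.
\end{remark}

\subsection{Proof of Claim~\ref{cl:pos}}\label{ssc:claim}

We shall correct $q_0$ by a term $I'$, using Lemma~\ref{lm:lin}.
We first determine which corrections $\cD Z$ are available, and then solve $\cL I=Z$.

\emph{Step 1: A family of corrections.}
For integers $m \ge 0$, put $Z_m:=x^mc\omega/f^2$.
From \eqref{eq:model} and $f^2=L^2/x$, we obtain
\begin{align*}
L^2Z_m' &=2(m+1)x^{m+2}-(2m+1)(1+L^2)x^{m+1}+2mL^2x^m, \\
L^2\{(x^i)''+4x^i\} &=-4i(i+1)x^{i+2}+2i(2i+1)(1+L^2)x^{i+1}+4(1-i^2)L^2x^i.
\end{align*}
The first polynomial is divisible by $x$, and the second is divisible by $x^2$ for every $i \ge 1$.
Since $x^2/L^4=f^{-4}$, it follows that
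\begin{equation}\label{eq:Gm}
\cD Z_m=\frac{G_m(L^2,x)}{f^4},
\end{equation}
where $G_m$ is a polynomial of degree $m+2$ in $x$ with the constant leading coefficient $-8(m+1)(m+2)(m+3)$.

For $0<L<1$, follow a whole round geodesic, measuring $s$ and $\alpha$ from its point nearest to the pole $r=0$.
Then $c=\sqrt{1-L^2}\cos s$ and $\omega=\sqrt{1-L^2}\sin s$, where $\omega$ now carries a sign, and
\[ \sin^2\alpha=\frac{\sin^2s}{f^2}, \qquad \cos^2\alpha=\frac{L^2\cos^2s}{f^2}, \qquad x=L^2+(1-L^2)\cos^2\alpha. \]
The function $Z_m$ is $\pi$-periodic in $s$, and $\cD$ annihilates $\sin^2s$ and $\cos^2s$.
Using $d\alpha=Lf^{-2}ds$ and integrating by parts, we find
\[ \int_0^{\pi}G_m\sin^2\alpha\,d\alpha=L\int_0^{\pi}(\cD Z_m)\sin^2s\,ds=0, \]
and in the same way $\int_0^{\pi}G_m\cos^2\alpha\,d\alpha=0$.
Thus $G_m$ is a linear combination of $\cos2i\alpha$, $2 \le i \le m+2$, with a nonzero top coefficient.
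This remains true at $L=0$ by continuity.
Inverting this triangular system, we can write each $\cos2i\alpha$ with $i \ge 2$ as a linear combination
of $G_0,\dots,G_{i-2}$, with coefficients continuous in $L^2 \in [0,1)$.

\emph{Step 2: Positivity.}
Put $B:=2k(n+2k)$.
By Lemma~\ref{lm:q0},
\[ R_0=2(n-2k-2)+B(1-L^2)(1+2\cos2\alpha), \]
and the first term is at least $2$.
Choose an integer $l \ge 2B$, and put
\[ \Phi:=2\sum_{i=2}^l\Big( 1-\frac{i}{l} \Big)\cos2i\alpha. \]
The nonnegativity of the Fej\'er kernel gives $1+2\cos2\alpha+\Phi \ge -2/l \ge -1/B$.
Let $\chi=\chi(L^2)$ be a continuous function with values in $[0,1]$,
which vanishes near $L^2=1$ and equals $1$ wherever $B(1-L^2) \ge 1$.
We claim that
\[ R_1:=R_0+B(1-L^2)\chi\Phi \ge 1. \]
Indeed, where $\chi=1$ this follows from the choice of $l$.
Elsewhere we have $B(1-L^2)<1$ and $1+2\cos2\alpha+\chi\Phi \ge -1$.

By Step~1, $R_1=R_0+\sum_m\gamma_m(L^2)G_m$ is a finite sum with continuous functions $\gamma_m$ on $[0,1]$.
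Approximating these functions uniformly, we obtain polynomials, again denoted by $\gamma_m$, such that
\begin{equation}\label{eq:Rpos}
R_0+\sum_m\gamma_m(L^2)G_m \ge \frac{1}{2} \qquad \text{for}\ 0 \le L^2 \le x \le 1.
\end{equation}
Put $Z:=2L^{2k+2}\sum_m\gamma_m(L^2)Z_m$.
Then \eqref{eq:Gm} gives $\frac{1}{2}\cD Z=w\sum_m\gamma_mG_m$.

\emph{Step 3: Inversion of $\cL$.}
The function $Z$ is a finite linear combination of terms
\[ L^{2j}c\omega\,x^{m+1}=cf^{2j+1}P_0\,x^{j+m+1}, \qquad j \ge k,\ m \ge 0. \]
The operator $\cL$ commutes with multiplication by functions of $r$, and a direct calculation shows that
\[ \cL(P_0x^e)=2eP_0\big\{ (2e+n-3)x^{e-1}-(2e+n)x^e \big\}. \]
Applying this for $e=j+m+1,\dots,j+1$, we see that each term above equals a constant multiple of
$cf^{2j+1}P_0x^j=L^{2j}c\omega$, plus the image under $\cL$ of a linear combination of the functions
\begin{equation}\label{eq:basis}
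c\omega f^{2j}x^e, \qquad e>j \ge k.
\end{equation}
Now $c\omega=\frac{1}{2}(1-L^2)\sin2s$, so that $\cD(L^{2j}c\omega)=0$.
Hence there is a linear combination $I$ of the functions \eqref{eq:basis} with $\cD\cL I=\cD Z$.
By \eqref{eq:model},
\[ (c\omega f^{2j}x^e)'=f^{2j}x^e\big\{ c^2-\omega^2+2(j-e)c^2(1-x) \big\}. \]
Since $c^2=1-f^2$ and $\omega^2=f^2(1-x)$, we have $I' \in \cQ$.

Therefore $q:=q_0+I'$ belongs to $\cQ$.
Lemmas~\ref{lm:lin}, \ref{lm:q0} and \eqref{eq:Rpos} show that
\[ \cR(q)=w\Big( R_0+\sum_m\gamma_mG_m \Big) \ge \frac{w}{2} \]
for $p>0$ and $L>0$, and hence everywhere off the poles by reversibility and continuity.
\qed

\end{document}
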